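\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\op}{\mathrm{op}}
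\newcommand{\co}{\mathrm{co}}
\newcommand{\bt}{\boxtimes}
\newcommand{\rbt}{\mathbin{\bar{\boxtimes}}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{\textsc{Strict Interchange in Oriented Categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gepner and Heine present oriented categories, the categories enriched in the
Gray tensor product, as sheaves on wedges of suspended cubes, and they identify
the $(\infty,\infty)$-categories among them by a strict interchange law. We give
short proofs of both results. The second rests on the fact that the map from the
Gray tensor product to the cartesian product is an epimorphism, which we prove
by cutting a square into two triangles. We also show that the embedding of
$(\infty,\infty)$-categories needs a univalence hypothesis which is missing from
the original statement.
\end{abstract}

\tableofcontents

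\section{Introduction}

\subsection{Strict and lax interchange}

In an $\infty$-category, two horizontally composable $2$-cells can be applied in
either order with the same result: they span a commutative square
$\bD^1\times\bD^1$ in a morphism object. If composition is defined on the Gray
tensor product $\bt$, they span only a lax square $\bD^1\bt\bD^1$. Gepner and
Heine \cite{GH25} call categories enriched in $\bt$ \emph{oriented}, and those
enriched in the reversed product $\rbt$ \emph{antioriented}.

The unit of $\bt$ is terminal, so there is a natural map
\[
\pi\colon X\bt Y\to X\times Y.
\]
Precomposing the composition maps with $\pi$ turns an $\infty$-category $\mC$
into an oriented category $j\mC$. To see that $j$ loses no information, one shows
that a map out of $X\bt Y$ factors through $\pi$ in at most one way. Our main
contribution is an elementary proof of this fact.

\subsection{Main results}

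We reprove the two main theorems of \cite[\S1.6]{GH25}. Let $\otimes$ be one of
$\bt,\rbt,\times$, and let $\Theta(\square,\otimes)$ be the category of finite
wedges of suspended oriented cubes, formed among categories enriched in
$(\infty\Cat,\otimes)$.

\begin{theorem}[Theorem \ref{presentation}]
The nerve is a fully faithful right adjoint from categories enriched in
$(\infty\Cat,\otimes)$ to presheaves on $\Theta(\square,\otimes)$. Its image is
cut out by the Segal condition and the local Segal condition.
\end{theorem}

Call an enriched category \emph{locally univalent} if its morphism
$\infty$-categories are univalent. No condition is placed on its space of
objects.

\begin{theorem}[Theorem \ref{embedding}, Corollary \ref{factor}]\label{introembedding}
On locally univalent objects, $j$ is a fully faithful functor of $2$-categories
from $\infty$-categories to (anti)oriented categories, and the same holds for its
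bienriched analogue. For a locally univalent (anti)oriented category $\mC$ the
following are equivalent:
\begin{enumerate}
\item $\mC$ lies in the image of $j$.
\item $\mC$ satisfies the strict interchange law.
\item The nerve of $\mC$ factors through $\Theta(\square,\times)^\op$.
\end{enumerate}
\end{theorem}

This differs from the statement in \cite{GH25} in one respect: there,
$\infty$-categories are not required to be univalent. In that generality the
theorem is false. Proposition \ref{counter} exhibits $\infty$-categories $\mC,\mD$
for which $\Map(\mC,\mD)$ is contractible and $\Map(j\mC,j\mD)\simeq\mathbb Z$.

Theorem \ref{introembedding} is a formal consequence of the following.

\begin{theorem}[Theorem \ref{epi}]
In the category of univalent $\infty$-categories, $\pi\colon X\bt Y\to X\times Y$
is an epimorphism.
\end{theorem}

The idea is as follows. It suffices to treat two disks $SA$ and $SB$. Each is a
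quotient of a cylinder, so it is enough to show that
$A\bt\bD^1\bt\bD^1\bt B\to SA\times SB$ is an epimorphism. The two intervals are
now adjacent, and we may replace the lax square by the commutative one. Source and
target then decompose along the triangulation of that square. The vertices and the
four sides are immediate, and the diagonal is the inductive hypothesis for $A$ and
$B$. No morphism object of a Gray tensor product, or of a lax functor category, has
to be computed.

\subsection{Relation to other work}

The statements, and the plan of deducing the embedding from the epimorphism, are
due to Gepner and Heine. They prove the adjoint assertion, that
$\Fun(X,Y)\to\Fun^{\mathrm{lax}}(X,Y)$ is a monomorphism. For this they compute
morphism objects in oriented pullbacks and in enriched functor categories, and run
inductions on the dimensions of $X$ and of $Y$, joined by a compactness argument
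\cite[\S3.8, \S4.1]{GH25}. They pass to enriched categories using totalization
formulas for maps of algebras and for enriched ends \cite[\S4.2]{GH25}. We replace
the first part by Proposition \ref{step}, and the second by the observation that
one operad is a subcategory of the other.

For $(\infty,2)$-categories, strong lax transformations were identified with
natural transformations by Abell\'an, Gagna and Haugseng
\cite[Theorem 2.7.12]{AGH}, and epimorphisms are used to study quotients of Gray
products by Loubaton and Ruit \cite{LR}. Two other routes to Theorem \ref{epi}
suggest themselves. One uses explicit colimit formulas for Gray products of
suspensions, as in \cite[\S1.4]{LouEff}. The other uses Verity's complicial model
\cite{Ver}, where the two products differ only in their markings, together with a
comparison of models \cite{LouComp} and of their tensor products. We need neither.
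The decomposition of $SA\times SB$ that we use goes back to Rezk
\cite[\S4]{Rezk}.

We claim no new idea for the presentation theorem. Segal presheaves as a model for
enriched categories are due to Gepner and Haugseng \cite[\S4.5]{GHa}, the short
derivation from Day convolution is the one in \cite{Hau}, and the use of retracts
is Campion's \cite{C22}. The description of cubical nerves is
\cite[Corollary 1.5.5]{GH26}. We include the proofs.

\subsection{Notation and terminology}

As in \cite{GH25}, \emph{category} means $(\infty,1)$-category and
\emph{$\infty$-category} means $(\infty,\infty)$-category, not necessarily
univalent. We write $\mS$ for spaces, $\mP(-)$ for presheaves of spaces, $\bD^n$
for the $n$-disk, and $I=\bD^1$. Throughout,
\[
\mV\subset\infty\Cat
\]
is the full subcategory of univalent $\infty$-categories. We write composition in
diagrammatic order. The opposite convention exchanges $\bt$ and $\rbt$, which we
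always treat together.

\section{Higher categories}

This section lists what we take from the literature.

\subsection{\texorpdfstring{$\infty$}{Infinity}-categories}

The category $\infty\Cat$ consists of the presheaves on Joyal's category $\Theta$
that take globular sums to limits \cite{Rezk}, \cite[\S2]{C23}. Equivalently, they
satisfy the Segal condition for wedges of suspensions, and their morphism
presheaves lie in $\infty\Cat$. An $\infty$-category $X$ is \emph{univalent} if
each map $\Map(\bD^n,X)\to\Map(\bD^{n+1},X)$ is an equivalence onto the components
of invertible cells.

Both $\infty\Cat$ and $\mV$ are cartesian closed localizations of $\mP(\Theta)$,
generated under colimits by the disks. In both, the suspension $S$, as a functor to
bipointed objects, is left adjoint to $\Mor$. In particular $S$ preserves pushouts.

\subsection{The Gray tensor product}

We use the following four facts.
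\begin{enumerate}
\item[(G1)] The product $\bt$ is a presentably monoidal structure with unit
$\bD^0$ on $\infty\Cat$ and on $\mV$, and the localization $\infty\Cat\to\mV$ is
monoidal \cite{C23}.
\item[(G2)] There is a map $\sigma_X\colon X\bt I\to SX$ over $I$, natural in $X$,
which is a cobase change of $X\amalg X\to\bD^0\amalg\bD^0$
\cite[Theorem 3.7.2]{GH26}. The strict case is \cite[Corollary B.6.6]{AM}.
\item[(G3)] The involution $(-)^\co$ reversing the even-dimensional cells satisfies
$(X\bt Y)^\co\simeq Y^\co\bt X^\co$ naturally \cite[Proposition 3.4.8]{GH26}.
\item[(G4)] Let $\square\subset\infty\Cat$ be the full subcategory of the cubes
$\square^n=I^{\bt n}$. Every object of $\Theta$ is a retract of a cube \cite{C22}.
The boundary $\partial\square^n$ is the colimit of the proper faces, and
$\square^n\simeq\partial\square^n\amalg_{\partial\bD^n}\bD^n$
\cite[Theorem B]{C23}, \cite[\S1]{GH26}. In particular $I\bt I$ is the colimit of
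$[2]\leftarrow I\to\bD^2\leftarrow I\to[2]$.
\end{enumerate}

\subsection{Enriched categories}

We follow \cite{GHa}. Let $(\mU,\otimes)$ be presentably monoidal, with operad
$\mU^\otimes\to\Delta^\op$. For a space $X$, let $\Delta^\op_X\to\Delta^\op$ be the
left fibration with fibers $X^{n+1}$. A $\mU$-enriched category with space of
objects $X$ is a functor $\Delta^\op_X\to\mU^\otimes$ over $\Delta^\op$ that
preserves inert morphisms. These form the fibers $\Alg_{\Delta_X^\op}(\mU)$ of a
cartesian fibration $\Cat(\mU,\otimes)\to\mS$ with presentable total category.

This is a $2$-category: the $n$-simplices of $\Fun(\mC,\mD)$ are the maps
$[n]\odot\mC\to\mD$. Here $[n]\odot\mC$ has objects $(i,x)$, and the morphism
object from $(i,x)$ to $(i',x')$ is $\Mor_\mC(x,x')$ if $i\le i'$ and is initial
otherwise.

There is an equivalence $\infty\Cat\simeq\Cat(\infty\Cat,\times)$. For
$\otimes\in\{\times,\bt,\rbt\}$, the locally univalent objects of
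$\Cat(\infty\Cat,\otimes)$ form the full subcategory $\Cat(\mV,\otimes)$. By
definition, $j$ is change of enrichment along the identity functor, made lax
monoidal by the maps $\pi$ \cite[\S4.2]{GH25}.

For a small monoidal category $\mW$, let $\mW_\otimes\to\Delta$ be the associated
cartesian fibration. Its objects are strings $(w_1,\dots,w_n)$ with $n\ge0$. A
morphism $(v_1,\dots,v_m)\to(w_1,\dots,w_n)$ is a map $f\colon[m]\to[n]$ together
with maps $v_i\to w_{f(i-1)+1}\otimes\cdots\otimes w_{f(i)}$. Day convolution has
the following universal property \cite[\S6]{CH}, \cite{Hau}.
\begin{enumerate}
\item[(D)] Naturally in the generalized nonsymmetric operad $\mO$, the category
$\Alg_\mO(\mP(\mW))$ is the category of \emph{monoids}
$M\colon\mO\times_{\Delta^\op}\mW_\otimes^\op\to\mS$. These are the functors whose
value at any object over $[n]$, $n\geq 0$, is the product of the values at its $n$
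inert projections over $[1]$.
\end{enumerate}

\section{Embedding $\infty$-categories in oriented categories}

\subsection{Epimorphisms}

A map $X\to Y$ is an \emph{epimorphism} if $\Map(Y,Z)\to\Map(X,Z)$ is a
monomorphism of spaces for every $Z$; equivalently, if $Y\amalg_XY\to Y$ is an
equivalence. From the first description, epimorphisms are closed under composition,
cobase change and colimits in the arrow category, and they satisfy
\emph{cancellation}: if $f$ and $gf$ are epimorphisms, so is $g$. From the second,
they are preserved by functors that preserve pushouts, such as $S$, $X\bt-$,
$-\bt X$ and $X\times-$.

In this subsection and the next, all colimits, tensor products and epimorphisms are
taken in $\mV$.

\begin{lemma}\label{basic}
Let $A$ and $B$ be disks. The following are epimorphisms:
\begin{enumerate}
\item the maps from $A$, $A\bt B$ and $A\times B$ to $\bD^0$;
\item the map $\pi\colon I\bt I\to I\times I$;
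\item the maps $\sigma_A$ and $\sigma_{A\times B}$, and a map
$\bar\sigma_B\colon I\bt B\to SB$ over $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Univalence implies that $\bD^1\to\bD^0$ is an epimorphism. Hence so are its
suspensions $\bD^{n+1}\to\bD^n$, and (1) follows by composition.

Since $I\times I\simeq[2]\amalg_I[2]$, the map in (2) is a cobase change of
$\bD^2\to\bD^1$ by (G4).

The maps $\sigma_A$ and $\sigma_{A\times B}$ are epimorphisms by (1) and (G2). The
involution $(-)^\co$ fixes $I$ and takes each disk to an isomorphic disk, so by
(G3) we may take $\bar\sigma_B=(\sigma_B)^\co$.
\end{proof}

\subsection{The product of two disks}

\begin{proposition}\label{step}
Let $A$ and $B$ be disks. If $\pi\colon A\bt B\to A\times B$ is an epimorphism,
then so is $\pi\colon SA\bt SB\to SA\times SB$.
\end{proposition}

\begin{proof}
Put $Q=I\times I$ and $P=SA\times SB$. Let $\varphi\colon A\bt Q\bt B\to P$ be the
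map with components
\[
A\bt Q\bt B\to A\bt I\xrightarrow{\sigma_A}SA,
\qquad
A\bt Q\bt B\to I\bt B\xrightarrow{\bar\sigma_B}SB,
\]
which use the first and the second projection of $Q$, respectively. The square
\[
\xymatrix@C=4em{
A\bt I\bt I\bt B\ar[r]^-{A\bt\pi\bt B}\ar[d]_{\sigma_A\bt\bar\sigma_B}
 & A\bt Q\bt B\ar[d]^{\varphi}\\
SA\bt SB\ar[r]^-{\pi} & P}
\]
commutes, because both composites have the same two components. Its top and left
maps are epimorphisms by Lemma \ref{basic}. By cancellation it suffices to show
that $\varphi$ is an epimorphism.

\smallskip
\emph{Triangulating the square.} The objects of $P$ are those of $Q$. For a full
subposet $K\subset Q$, let $P_K\subset P$ be the full subcategory on the objects of
$K$. As $\varphi$ lies over $Q$, it restricts to maps
\[
\varphi_K\colon A\bt K\bt B\to P_K,
\]
natural in $K$. Let $L_1,L_2$ be the two maximal chains of $Q$, and let
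$E=L_1\cap L_2$ be the diagonal. Here is $Q$, with each edge $K$ labelled by $P_K$:
\[
\xymatrix@C=6em@R=3em{
(0,0)\ar[r]^{SA}\ar[d]_{SB}\ar[dr]|{S(A\times B)} & (1,0)\ar[d]^{SB}\\
(0,1)\ar[r]_{SA} & (1,1).}
\]
We have $Q=L_1\amalg_EL_2$, and each $L_i$ is the pushout of two sides of the
square along a vertex. The functor $A\bt-\bt B$ preserves these pushouts.

So does $K\mapsto P_K$. Indeed, $P_{L_1}$ and $P_{L_2}$ are the wedges $SA\vee SB$
and $SB\vee SA$. Moreover, the objects of any $\theta\in\Theta$ form a chain, so
every map $\theta\to P$ lands in $P_{L_1}$ or in $P_{L_2}$. Thus $P$ is the union
of these two subpresheaves, whose intersection is $P_E$. It follows that
$P=P_{L_1}\amalg_{P_E}P_{L_2}$ in $\mP(\Theta)$, and therefore in $\mV$.

It now suffices to show that $\varphi_K$ is an epimorphism when $K$ is a vertex, a
side, or the diagonal.

\smallskip
\emph{Vertices and sides.} In these cases $\varphi_K$ is one of
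\[
A\bt B\to\bD^0,\qquad
A\bt I\bt B\to A\bt I\xrightarrow{\sigma_A}SA,\qquad
A\bt I\bt B\to I\bt B\xrightarrow{\bar\sigma_B}SB,
\]
and Lemma \ref{basic} applies.

\smallskip
\emph{The diagonal.} The two maps
\[
A\bt SB\to A\bt I\xrightarrow{\sigma_A}SA,\qquad A\bt SB\to SB
\]
agree over $I$, so they define a map $\psi$ to $SA\times_ISB=P_E=S(A\times B)$.
Consider the diagram
\[
\xymatrix@C=4em{
A\bt I\bt B\ar[r]^-{A\bt\bar\sigma_B}\ar[dr]_{\varphi_E}
 & A\bt SB\ar[d]^{\psi}
 & A\bt B\bt I\ar[l]_-{A\bt\sigma_B}\ar[d]^{\pi\bt I}\\
 & S(A\times B) & (A\times B)\bt I.\ar[l]^-{\sigma_{A\times B}}}
\]
Since $P_E\to SA\times SB$ is a monomorphism, commutativity can be checked after
projecting to $SA$ and to $SB$. For the triangle it then follows from the
definitions, and for the square from the naturality of $\sigma$. The three
horizontal maps are epimorphisms by Lemma \ref{basic}, and $\pi\bt I$ is one by
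hypothesis. By cancellation $\psi$ is an epimorphism, and hence so is $\varphi_E$.
\end{proof}

\begin{theorem}\label{epi}
For all $X,Y\in\mV$, the map $\pi\colon X\bt Y\to X\times Y$ is an epimorphism in
$\mV$.
\end{theorem}

\begin{proof}
The map is an equivalence if $X$ or $Y$ is $\bD^0$. By Proposition \ref{step} and
induction, it is an epimorphism for any two disks. Both sides preserve colimits in
each variable, and the disks generate $\mV$ under colimits.
\end{proof}

\subsection{Change of enrichment}

\begin{proposition}\label{change}
Let $\otimes$ and $\otimes'$ be presentably monoidal structures on a category
$\mU$. Suppose that the identity refines to a lax monoidal functor
$(\mU,\otimes)\to(\mU,\otimes')$ which preserves the unit and whose structure maps
$\pi\colon X\otimes'Y\to X\otimes Y$ are epimorphisms. Then
\[
j\colon\Cat(\mU,\otimes)\to\Cat(\mU,\otimes')
\]
is a fully faithful functor of $2$-categories. Its image consists of the enriched
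categories whose composition maps factor through $\pi$.
\end{proposition}

\begin{proof}
The $n$-ary structure maps are equivalences for $n\le1$. For $n\ge2$ they are
composites of binary ones tensored with objects, so they are epimorphisms. Hence
the map of operads $\mU^\otimes\to\mU^{\otimes'}$ is an equivalence on each fiber
over $\Delta^\op$, and a monomorphism on each space of multimorphisms
\[
\Map(X_1\otimes\cdots\otimes X_n,Y)\to\Map(X_1\otimes'\cdots\otimes'X_n,Y).
\]
Mapping spaces in an operad are disjoint unions of products of such spaces. So
$\mU^\otimes$ is a \emph{subcategory} of $\mU^{\otimes'}$ that contains every
morphism in a fiber and has the same inert morphisms.

A functor factors through a subcategory, uniquely, as soon as each of its morphisms
does. A natural transformation over $\Delta^\op$ has its components in the fibers.
Therefore $\Alg_{\Delta^\op_X}(\mU,\otimes)\to\Alg_{\Delta^\op_X}(\mU,\otimes')$ is
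fully faithful. Its image consists of the enriched categories whose $n$-fold
composition maps lie in $\mU^\otimes$ for all $n$. This is no condition for
$n\le1$, and the maps for $n\ge3$ are operadic composites of those for $n=2$. As
$j$ is a map of cartesian fibrations over $\mS$, it is fully faithful on underlying
categories and has the stated image.

Finally, the comparison $[n]\odot j\mC\to j([n]\odot\mC)$ is the identity on
objects and on morphism objects. So $\Fun(\mC,\mD)\to\Fun(j\mC,j\mD)$ is an
equivalence on $n$-simplices for every $n$.
\end{proof}

\begin{theorem}\label{embedding}
Let $\otimes$ be $\bt$ or $\rbt$.
\begin{enumerate}
\item The functor of $2$-categories $j\colon\Cat(\mV,\times)\to\Cat(\mV,\otimes)$
is fully faithful.
\item An object $\mC\in\Cat(\mV,\otimes)$ lies in its image if and only if it
satisfies the strict interchange law: for all cells $\bD^m\to\Mor_\mC(x,y)$ and
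$\bD^n\to\Mor_\mC(y,z)$, the composite
\[
\bD^m\otimes\bD^n\to\Mor_\mC(x,y)\otimes\Mor_\mC(y,z)\to\Mor_\mC(x,z)
\]
factors through $\bD^m\times\bD^n$.
\item The corresponding functor of $2$-categories of bienriched categories
\[
\Cat\big((\mV,\times)\otimes_{\Pr}(\mV,\times)\big)\to
\Cat\big((\mV,\bt)\otimes_{\Pr}(\mV,\rbt)\big)
\]
is fully faithful. Here $\otimes_{\Pr}$ is the tensor product of presentable
categories.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{epi} and Proposition \ref{change}.

For (2) we must show that a map $f\colon X\otimes Y\to Z$ factors through $\pi$ if
its restriction to every pair of cells does. Call a pair of maps $X'\to X$,
$Y'\to Y$ \emph{good} if the restriction of $f$ lies in the subspace
\[
\Map(X'\times Y',Z)\subset\Map(X'\otimes Y',Z).
\]
Both spaces take colimits in $X'$ or in $Y'$ to limits. A point of a limit lies in
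a limit of subspaces exactly when each of its components lies in the corresponding
subspace. So goodness is closed under colimits in each variable. Since the disks
generate $\mV$, the pair of identities is good.

For (3), the functor $\mV\times\mV\to\mV\otimes_{\Pr}\mV$ preserves colimits in
each variable, so it takes pairs of epimorphisms to epimorphisms. By Theorem
\ref{epi}, the lax structure maps are therefore epimorphisms on objects in its
image. These objects generate under colimits, so all the structure maps are
epimorphisms, and Proposition \ref{change} applies.
\end{proof}

\begin{remark}
The functor $j$ does not change underlying categories, so it restricts to an
embedding of $\mV$ into the univalent (anti)oriented categories. Also, the
equivalence $\Map(\mC,\mD)\simeq\Map(j\mC,j\mD)$ only requires $\mD$ to be locally
univalent. Indeed, the localization $\infty\Cat\to\mV$ is monoidal for both
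products, so applying it to the morphism objects of $\mC$ changes neither side.
\end{remark}

\section{Oriented categories as sheaves}

No univalence is assumed in this section.

\subsection{Wedges of suspensions}

\begin{notation}
Let $(\mU,\otimes)$ be presentably monoidal. We write $\ast\in\Cat(\mU,\otimes)$
for the object corepresenting the space of objects. For $w\in\mU$, the suspension
$Sw$ corepresents pairs of objects $x,y$ with a map $w\to\Mor(x,y)$. For a small
full subcategory $\mW\subset\mU$, let $\Theta(\mW,\otimes)$ be the full subcategory
of $\Cat(\mU,\otimes)$ on $\ast$ and the wedges $Sw_1\vee\cdots\vee Sw_k$ with
$w_i\in\mW$. A presheaf $F$ on $\Theta(\mW,\otimes)$ is \emph{Segal} if the maps
\[
F(Sw_1\vee\cdots\vee Sw_k)\to F(Sw_1)\times_{F(\ast)}\cdots\times_{F(\ast)}F(Sw_k)
\]
are equivalences. For $x,y\in F(\ast)$, the \emph{morphism presheaf}
$\Mor_F(x,y)\in\mP(\mW)$ sends $w$ to the fiber of $F(Sw)\to F(\ast)^2$ over
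$(x,y)$. We use the same terms for presheaves on $\mW_\otimes$, with strings in
place of wedges and the empty string in place of $\ast$.
\end{notation}

\begin{proposition}\label{dense}
Let $\mW\subset\mU$ be a small dense full monoidal subcategory, no object of which
maps to the initial object. Then the nerve
$\Cat(\mU,\otimes)\to\mP(\Theta(\mW,\otimes))$ is fully faithful. Its image
consists of the Segal presheaves whose morphism presheaves lie in
$\mU\subset\mP(\mW)$.
\end{proposition}

\begin{proof}
Evaluation at $\ast$ is a functor $\mP(\mW_\otimes)\to\mS$ with a fully faithful
right adjoint $X\mapsto c_X$, where $c_X(w_1,\dots,w_n)=X^{n+1}$. So it is a
cartesian fibration. Its fiber over $X$ consists of the maps $F\to c_X$ that are
equivalences at $\ast$, and transport is by pullback.

The presheaf $c_X$ classifies the left fibration
$\Delta_X^\op\times_{\Delta^\op}\mW_\otimes^\op\to\mW_\otimes^\op$. Hence maps
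$F\to c_X$ correspond, by taking fibers, to functors
$M\colon\Delta_X^\op\times_{\Delta^\op}\mW_\otimes^\op\to\mS$. The monoid condition
on $M$ for $n=0$ says that $F(\ast)\simeq X$, and for $n\ge2$ it is then the Segal
condition. By (D), naturally in $X$, this identifies $\Cat(\mP(\mW))$ with the
Segal presheaves on $\mW_\otimes$, and morphism objects with morphism presheaves.
By density $\mU$ is a monoidal localization of $\mP(\mW)$. So $\Cat(\mU,\otimes)$
is the full subcategory where the morphism presheaves lie in $\mU$.

The presheaf represented by $(w_1,\dots,w_n)$ is Segal, by the description of
morphisms in $\mW_\otimes$. Its morphism presheaf from $a$ to $b$ is represented by
$w_{a+1}\otimes\cdots\otimes w_b$ if $a\le b$, and is empty otherwise. All of these
lie in $\mU$. Thus the Yoneda embedding lands in $\Cat(\mU,\otimes)$, and the
inclusion $\Cat(\mU,\otimes)\subset\mP(\mW_\otimes)$ is its nerve. By the Yoneda
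lemma, the strings of length $0$ and $1$ have the universal properties of $\ast$
and $Sw$. By the Segal condition, longer strings are their wedges. So
$\mW_\otimes\simeq\Theta(\mW,\otimes)$.
\end{proof}

\subsection{The cubical presentation}

A presheaf on a full subcategory of $\infty\Cat$ extends uniquely to the retracts
of its objects, and we use this extension without comment.

\begin{lemma}\label{retract}
Let $\mT\subset\infty\Cat$ be a small full subcategory such that every object of
$\Theta$ is a retract of an object of $\mT$. Then the nerve $\N_\mT$ is fully
faithful. If $F\in\mP(\mT)$ restricts on $\Theta$ to an $\infty$-category $\mC$,
there is a map $u\colon F\to\N_\mT\mC$ which is an equivalence on $\Theta$.
\end{lemma}

\begin{proof}
Let $i$ be the inclusion of $\Theta$ into the category of retracts of objects of
$\mT$. Right Kan extension $i_*$ is fully faithful, and
$i_*\mC(T)=\Map_{\mP(\Theta)}(T,\mC)=\N_\mT\mC(T)$. Take $u$ to be the unit
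$F\to i_*i^*F$.
\end{proof}

By (G4) the lemma applies to $\square$ and to $\Theta(\square,\times)$.

\begin{theorem}\label{presentation}
Let $\otimes$ be $\bt$, $\rbt$ or $\times$. The nerve
\[
\N\colon\Cat(\infty\Cat,\otimes)\to\mP(\Theta(\square,\otimes))
\]
is a fully faithful right adjoint. A presheaf lies in its image if and only if it
is Segal and its morphism presheaves are cubical nerves of $\infty$-categories.

A presheaf on $\square$ is such a nerve if and only if it satisfies the local Segal
condition, that is, it is local for the following maps:
\begin{enumerate}
\item[(i)] $\colim\N_\square(\square^k)\to\N_\square(\partial\square^n)$, the
colimit being over the proper faces of $\square^n$;
\item[(ii)] $\N_\square(\bD^n)\amalg_{\partial\N_\square(\bD^n)}
\N_\square(\partial\square^n)\to\N_\square(\square^n)$, where
$\partial\N_\square(\bD^n)$ is the colimit of the nerves of the proper faces of
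$\bD^n$;
\item[(iii)] $\N_\square(\bD^{i_0})\amalg_{\N_\square(\bD^{j_1})}\cdots
\amalg_{\N_\square(\bD^{j_n})}\N_\square(\bD^{i_n})\to\N_\square(\theta)$, for each
globular sum $\theta=\bD^{i_0}\amalg_{\bD^{j_1}}\cdots\amalg_{\bD^{j_n}}\bD^{i_n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The nerve has a left adjoint because its source is cocomplete. The subcategory
$\square$ is dense by Lemma \ref{retract} and is closed under $\bt$ and $\rbt$. So
these two cases follow from Proposition \ref{dense}.

For $\times$, the nerve is fully faithful by Lemma \ref{retract}, and nerves
satisfy the two conditions by the universal properties of wedges and suspensions.
Conversely, suppose $F$ satisfies them. Passing to retracts, $F|_\Theta$ is Segal
and its morphism presheaves are $\infty$-categories, so it is an $\infty$-category
$\mC$. The map $u\colon F\to\N\mC$ is an equivalence at $\ast$. On morphism
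presheaves it is a map between cubical nerves which is an equivalence on $\Theta$,
hence an equivalence. By the Segal condition, $u$ is an equivalence.

For the last assertion, the maps (i)--(iii) become equivalences in $\infty\Cat$ by
(G4) and the definition of $\infty\Cat$, so cubical nerves are local. Conversely,
let $F$ be local. By (iii), $F|_\Theta$ is an $\infty$-category $\mC$, and
$u\colon F\to\N_\square\mC$ is an equivalence on disks. By (i) and (ii), the value
of a local presheaf at $\square^n$ is naturally a limit of its values at disks and
at cubes of smaller dimension. So $u$ is an equivalence by induction on $n$.
\end{proof}

Let $\otimes$ be $\bt$ or $\rbt$. For $T\in\Theta(\square,\otimes)$, let
$qT\in\Theta(\square,\times)$ be the wedge of the same suspended cubes. Since $j$
changes neither objects nor morphism objects, $\Map(T,j\mD)\simeq\Map(qT,\mD)$
naturally in $\mD$. By the Yoneda lemma, $q$ is a functor and
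$\N\circ j\simeq q^*\circ\N$.

\begin{corollary}\label{factor}
An (anti)oriented category $\mC$ lies in the image of $j$ if and only if $\N\mC$
factors through $q^\op\colon\Theta(\square,\otimes)^\op\to\Theta(\square,\times)^\op$.
\end{corollary}

\begin{proof}
One direction is the formula $\N\circ j\simeq q^*\circ\N$. For the other, suppose
$\N\mC\simeq q^*G$. The functor $q$ is surjective on objects and is compatible with
suspension and with the inclusions of wedge summands. So $G$ is Segal and has the
same morphism presheaves as $\N\mC$. By Theorem \ref{presentation},
$G\simeq\N\mD$ for some $\mD$. Then $\N\mC\simeq\N j\mD$, and so $\mC\simeq j\mD$.
\end{proof}

\subsection{The role of univalence}

We used univalence once, to know that $\bD^1\to\bD^0$ is an epimorphism. It is
needed implicitly in \cite[\S4.1]{GH25}, where the fully faithful functor
$\mD\to\Fun(\bD^1,\mD)$ is treated as a monomorphism. The hypothesis cannot be
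dropped.

\begin{proposition}\label{counter}
In the category $\infty\Cat$ of not necessarily univalent $\infty$-categories,
$\pi\colon I\bt I\to I\times I$ is not an epimorphism. The functor
$j\colon\infty\Cat\to\Cat(\infty\Cat,\bt)$ is not fully faithful.
\end{proposition}

\begin{proof}
Let $Z_k$ be the $k$-fold delooping of the circle group $S^1$, without univalent
completion. Its spaces of $i$-cells are contractible for $i<k$, its space of
$k$-cells is $S^1$, and its higher cells are identities. By (G4), the map
\[
\Map(I\times I,Z_2)\to\Map(I\bt I,Z_2)
\]
is the inclusion of a point in $S^1$. This is not a monomorphism.

Let $\mC=SI\vee SI$, formed in $\infty\Cat$, and let $W$ be the same wedge formed
in oriented categories. Both have objects $0,1,2$, and
$\Mor_W(0,2)=I\bt I$ while $\Mor_\mC(0,2)=I\times I$. We claim that
\[
\xymatrix{
S(I\bt I)\ar[r]\ar[d] & S(I\times I)\ar[d]\\
W\ar[r] & j\mC}
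\]
is a pushout of oriented categories, where the vertical maps are the full
inclusions on $\{0,2\}$. Evaluate the nerves at a wedge of $k$ suspended cubes, and
fix the images $x_0\le\cdots\le x_k$ of its objects. If some $x_i$ equals $1$, the
top row is empty and the bottom map is an equivalence. Otherwise both vertical maps
are equivalences. So the square of nerves is a pushout, and the claim follows
because the nerve is fully faithful.

The spaces $\Map(\mC,Z_3)$ and $\Map(W,jZ_3)$ both parametrize horizontally
composable pairs of $2$-cells of $Z_3$, so they are contractible. Also
$\Map(SX,jZ_3)\simeq\Map(X,Z_2)$ for every $X$. The pushout therefore gives
\[
\Map(j\mC,jZ_3)\simeq\ast\times_{S^1}\ast\simeq\mathbb Z,
\]
which is not equivalent to $\Map(\mC,Z_3)$.
\end{proof}

\end{document}
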